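\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fr}{\vec\varphi}
\newcommand{\gr}{\vec\psi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[The natural pseudo-distance is not computable]{The
multidimensional natural pseudo-distance is not computable in
dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multidimensional persistent homology gives stable lower bounds for the
natural pseudo-distance, or Fr\'echet distance, between vector-valued
functions. We determine the triangulable spaces on which this distance
can itself be computed: they are exactly those of dimension at most
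two. On every other one, including the $3$-cube and the $3$-sphere, no
algorithm approximates it within a factor smaller than $3/2$. This
holds already for piecewise linear functions with two components.
Consequently, no computable family of stable lower bounds recovers the
natural pseudo-distance between three-dimensional data.
\end{abstract}

\maketitle

\section*{Introduction}

Topological shape comparison describes an object by a space $X$ and a
function $\fr:X\to\R^n$, whose components record the properties of
interest. Two descriptions are close when some homeomorphism of $X$
nearly carries one function to the other. The infimum of the errors
that can be achieved is the \emph{natural pseudo-distance} $\delta$
\cite{FrMu,DoFr}. In computational geometry the same quantity, usually
taken with the Euclidean norm, is called the \emph{Fr\'echet
distance}.

An infimum over all homeomorphisms is hard to evaluate, and Size
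Theory, one of the sources of persistence, was developed in large part
to estimate this one \cite{FrMu,dAFrLa}. Cerri, Di Fabio, Ferri,
Frosini and Landi \cite{CDFFL} proved that multidimensional rank
invariants are stable with respect to a matching distance $D_{match}$.
Rank invariants do not change under homeomorphisms, so their theorem
gives $D_{match}\leq\delta$. For two parameters the matching distance
can be computed in polynomial time \cite{KeLeOu}. The interleaving
distance \cite{Le} is a sharper bound, and is NP-hard to compute
\cite{BjBoKe}.

Behind these estimates lies the \emph{computability problem}: can
$\delta$ itself be computed, directly or as a limit of better and
better bounds? For curves there is a polynomial algorithm \cite{AlGo}.
For surfaces the problem is NP-hard \cite{Go}. Alt and Buchin
\cite{AlBu} showed that the distance between surfaces can be
approached from above, and asked whether it is computable. Di Fabio
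and Landi \cite{DiLa}, who identified the scalar distance on surfaces
with an edit distance between Reeb graphs, also singled out its
computation as their main open question. Algorithms for surfaces were
found by Nayyeri and Xu \cite{NaXu16,NaXu18} and by Neumann \cite{Ne}.
From dimension four on, if the two domains are part of the input, even
the existence of a homeomorphism between them is undecidable
\cite{Mar}. In dimension three, that of volumetric data, there is no
such obstacle: both the homeomorphism problem for closed oriented
$3$-manifolds \cite{Ku} and embeddability in $\R^3$ \cite{MSTW} are
decidable. To our knowledge, the computability problem has remained
open there.

In this paper we solve the problem for vector-valued functions on every
triangulable space, which is the setting of \cite{CDFFL}. The natural
pseudo-distance is computable if and only if the space has dimension
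at most two (Theorem \ref{Threshold}). The main part is the negative
one (Theorem \ref{Main}). It applies to any fixed space of dimension
at least three, it needs only two components, and it excludes
approximation within any factor smaller than $3/2$. It follows that no
computable refinement of multidimensional persistence can make the
stability inequality an equality (Corollary \ref{Bounds}). We also
obtain an undecidable problem about polyhedra in the $3$-sphere
(Corollary \ref{Disjunction}).

The proof is a reduction from Hilbert's tenth problem, which has been
used before in higher-dimensional homotopy theory \cite{CKMVW}. We
pass through word equations with letter counts. The way these express
multiplication is due to B\"uchi and Senger \cite{BuSe} (see
\cite{CiGa} for groups), and their representation by strips is that of
the band complexes of Makanin and Rips (cf. \cite{BeFe}). Our
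contribution is to realize solutions of unbounded length by
homeomorphisms of a $3$-ball, and to enforce the equations with a
single pair of $\R^2$-valued functions. The positive part, given in
the Appendix, extends the algorithms for surfaces to all
$2$-complexes. It uses the encoding of curves by words from
\cite{ScSeSt}.

Two questions are not settled here. We do not know whether $\delta$ is
computable for scalar functions in dimension three, nor whether in
that dimension it can be approximated within some larger constant
factor.

\section{Basic Definitions and the Main Result}

Throughout, $X$ is the underlying space of a fixed finite simplicial
complex, and $\R^n$ carries the max-norm.

\begin{defn}[Natural pseudo-distance]
Let $\fr,\gr:X\to\R^n$ be continuous. The \emph{cost} of a
homeomorphism $h:X\to X$ is $\max_{x\in
X}\|\fr(x)-\gr(h(x))\|_\infty$. The \emph{natural pseudo-distance}
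$\delta(\fr,\gr)$ is the infimum of the costs of all homeomorphisms.
\end{defn}

By a \emph{PL function} we mean one that is linear on the simplices of
a subdivision of $X$, where the vertices of the subdivision have
rational barycentric coordinates and the values at them are rational.
We say that $\delta$ is \emph{computable} if an algorithm, given two
PL functions and a rational $\eta>0$, returns their distance with an
error of at most $\eta$.

Our main result is the following.

\begin{thm}[Uncomputability Theorem]\label{Main}
Let $\dim X\geq3$, and let $\eta>0$ be rational. There is an algorithm
that takes a polynomial $P$ in several variables with integer
coefficients, and returns PL functions $\fr,\gr:X\to\R^2$ such that
\begin{align*}
\delta(\fr,\gr)&\leq 1+\eta &&\text{if $P$ has an integer zero,}\\
\delta(\fr,\gr)&\geq \tfrac32-\eta &&\text{otherwise.}
\end{align*}
\end{thm}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat},
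no algorithm decides whether $P$ has an integer zero. Hence no
algorithm approximates $\delta$ within a factor smaller than $3/2$.
The proof works unchanged for the Euclidean norm, and so covers the
Fr\'echet distance between maps of the cube $[0,1]^3$.

\begin{thm}[Dimension Threshold]\label{Threshold}
Let $n\geq2$. The natural pseudo-distance between PL functions
$X\to\R^n$ is computable if and only if $\dim X\leq2$.
\end{thm}

\begin{cor}[Limits of Stable Lower Bounds]\label{Bounds}
Let $\dim X\geq3$ and $\kappa>2/3$. Let $D_1,D_2,\dots$ be real
functions on pairs of PL functions $X\to\R^2$, all computable by one
algorithm, with $D_j\leq\delta$. Then some pair satisfies
$\sup_jD_j(\fr,\gr)<\kappa\,\delta(\fr,\gr)$.
\end{cor}

\begin{cor}[Disjunction in the $3$-Sphere]\label{Disjunction}
No algorithm decides, given subpolyhedra $A_1,B_1,\dots,A_m,B_m$ of
$S^3$, whether there is a homeomorphism $h$ of $S^3$ with $h(A_i)\cap
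B_i=\emptyset$ for all $i$.
\end{cor}

\subsection{Idea of the proof}

Let $(s,z)$ be the horizontal coordinates of $\R^3$, and let $t$ be
the height. Both our functions are non-negative multiples of one unit
vector, which rotates with $s$ and has a small period $\eps$. The
function $\fr$ is concentrated near a vertical \emph{wall}, and $\gr$
near two vertical \emph{screens}, one on each side of the wall. A
homeomorphism can push the wall through a screen at cost $1$ if the
two are in phase. If they are in opposite phase, the cost is larger.
So, for a homeomorphism of low cost, the horizontal displacement of
the points of the wall avoids two points of the plane. Along a
vertical segment of the wall it therefore spells a word in a free
group on two letters.

We assemble the wall from strips, so that these words must satisfy a
system of equations. Omitting one screen along a strip erases one
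letter, and this makes the equations strong enough to express
arithmetic.

Conversely, a solution gives a homeomorphism. We assign a thin layer
to each letter, and translate the successive sheets of this layer
horizontally around the corresponding loop. Since each sheet slides
within itself, the map is injective however many letters there are.
This step uses three dimensions: two for the loops and one for
stacking the layers.

\section{Word systems and their realization by homeomorphisms}

The main result of this section is the Sliding Lemma \ref{Sliding},
which turns a solution of a system of word equations into a
homeomorphism. Lemma \ref{Screens} then provides the sets from which
our two functions will be built.

\subsection{Word systems}

Let $F$ be the free group on the letters $a,b$. The symbol $c$ always
denotes one of these letters, and $|u|_c$ is the exponent sum of $c$
in $u\in F$. A word is \emph{positive} if it involves no inverses; it
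may be empty.

\begin{defn}[Word system]
A \emph{word system} is a finite graph, whose vertices and edges are
called \emph{nodes} and \emph{links}, with two distinguished nodes
$o_a,o_b$. Each node $v$ has two unknowns $u_v,w_v$ and three
\emph{terms} $u_v$, $w_v$, $u_vw_v$. Each link has a \emph{type},
which is $\{a\}$, $\{b\}$ or $\{a,b\}$, and selects a term at each of
its ends. At $o_a$ and $o_b$ the selected term is always the product.

A \emph{solution} gives the unknowns values in $F$ so that:
\begin{enumerate}
\item[$(i)$] the two terms of a link of type $\{a,b\}$ are equal;
\item[$(ii)$] the two terms of a link of type $\{c\}$ have the same
exponent sum in $c$;
\item[$(iii)$] $|u_{o_c}w_{o_c}|_c=1$ for $c=a,b$.
\end{enumerate}
It is \emph{positive} if all the values are positive words and
$u_{o_c}w_{o_c}=c$.
\end{defn}

The next lemma adapts the argument of \cite{BuSe}.

\begin{lem}[Arithmetic]\label{Arithmetic}
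From $P$ one can compute a word system that has a positive solution if
$P$ has an integer zero, and has no solution otherwise. Its graph has
no isolated nodes and no cycles of length less than four.
\end{lem}

\begin{proof}
Write each variable of $P$ as a difference of two variables. Rearrange
$P=0$ so that both sides have non-negative coefficients, add $1$ to
both, and introduce variables for the intermediate results. We get
equations of the forms
$$
m_i=1,\qquad m_i=m_j,\qquad m_i+m_j=m_k,\qquad m_im_j=m_k.
$$
They have a solution in non-negative integers if $P$ has an integer
zero, and no integer solution otherwise.

We make a node $v$ \emph{commuting} by adding a node $v'$ and three
links of type $\{a,b\}$ that say $u_v=w_{v'}$, $w_v=u_{v'}$ and
$u_vw_v=u_{v'}w_{v'}$. Commuting elements of $F$ are powers of a
common element, so every solution then satisfies
\begin{equation}\label{det}
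|u_v|_a\,|w_v|_b=|u_v|_b\,|w_v|_a.
\end{equation}
Each of the conditions below is imposed by a link of type $\{a\}$ or
$\{b\}$, the constant $1$ being supplied by $o_a$ or $o_b$.

For each variable $m_i$ take a commuting node $i$ with
$|u_i|_a=|u_i|_b=1$. By \eqref{det} we have $|w_i|_a=|w_i|_b$, and
this number represents $m_i$. An equation $m_i=1$ or $m_i=m_j$ is then
a single link. For $m_i+m_j=m_k$ take a new node $v$ with
$|u_v|_a=m_i$, $|w_v|_a=m_j$ and $|u_vw_v|_a=m_k$. For $m_im_j=m_k$
take a new commuting node $v$ with
$$
|u_v|_a=m_i,\qquad |u_v|_b=1,\qquad |w_v|_a=m_k,\qquad |w_v|_b=m_j.
$$
By \eqref{det}, a solution of the word system yields an integer
solution of the equations. Conversely, a non-negative solution yields
a positive one. We set $u_i=ab$ and $w_i=(ab)^{m_i}$. For a sum we set
$u_v=a^{m_i}$ and $w_v=a^{m_j}$, and for a product $u_v=a^{m_i}b$ and
$w_v=u_v^{m_j}$.

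Finally, replace each link by a path of four links of the same type,
selecting the term $u_v$ at each of the three new nodes $v$.
\end{proof}

\subsection{The wall of a word system}

Fix a system as in Lemma \ref{Arithmetic}. For each letter $c$, add
two vertices $o'_c,o''_c$ to its graph and join them to $o_c$ by
\emph{special edges} of type $\{c\}$. They will enforce condition
$(iii)$. The words \emph{node} and \emph{link} still refer to the
original graph.

In the plane with coordinates $(s,z)$, we call the lines
$s=\mathrm{const}$ \emph{meridians}. East and north are the directions
of increasing $s$ and $z$. Distances in the domain are Euclidean. We
fix the numbers
$$
\zeta_a=-4,\qquad z_a=-1,\qquad z_b=2,\qquad \zeta_b=6.
$$
The differences $\zeta-z_c$, with $\zeta\in\{\zeta_a,0,\zeta_b\}$,
form the set $Z=\{-6,-3,-2,1,4,7\}$, which is disjoint from $-Z$. The
\emph{inner direction} is north for $a$ and south for $b$. The
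\emph{outer direction} is the opposite one.

\begin{lem}[Drawing]\label{Drawing}
One can compute an integer $R\geq100$ and a drawing
$\Gamma\subset\R^2$ of the enlarged graph, with rational vertices and
straight edges that may cross, such that:
\begin{enumerate}
\item[$(i)$] no edge lies on a meridian, and no two edges are
parallel;
\item[$(ii)$] the closed discs of radius $3R$ about the vertices are
disjoint, and each meets only the edges ending at its centre;
\item[$(iii)$] if two edges end at $v$, the points of either one at
distance at least $R/2$ from $v$ are at distance more than $20$ from
the other;
\item[$(iv)$] the ray from $o'_c$ in the inner direction and the ray
from $o''_c$ in the outer direction meet $\Gamma$ only at their
origins, and the meridian $s=0$ crosses the interiors of both edges
$o_co'_c$;
\item[$(v)$] there are no points $p_1,p_2,p_3\in\Gamma$ with $p_2-p_1$
and $p_3-p_2$ in $\{0\}\times Z$.
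\end{enumerate}
\end{lem}

\begin{proof}
Place the vertices, with distinct abscissae, on a circle about the
origin. Put $o_a,o_b$ in the western half, $o'_a,o''_b$ in the
north-eastern quarter, and $o'_b,o''_a$ in the south-eastern quarter.
Then $(iv)$ holds. Choose $R$ large in terms of the angles between
adjacent edges, and dilate the picture until $(ii)$ and $(iii)$ hold.
These properties survive small perturbations.

Now fix rational abscissae and perturb the ordinates. Generically no
two edges are parallel. Points as in $(v)$ are distinct, because
$Z\cap-Z=\emptyset$, so they lie on three distinct edges. If these
have equations $z=m_js+k_j$, then $\det(1,m_j,k_j+d_j)_{j=1,2,3}=0$
for one of finitely many triples of distinct integers $d_j$. The $m_j$
and $k_j$ are linear forms in the ordinates. The $m_j$ are independent,
since the three edges form a forest. Hence the linear part
$\det(1,m_j,d_j)$ of the determinant is non-zero, and $(v)$ holds
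generically. A suitable rational drawing can be found by enumeration.
\end{proof}

Number the edges $e=1,2,\dots$. Let $N_e$ be the open
$10$-neighborhood of $e$, and $D_v$ the open disc of radius $R$ about
the vertex $v$. For an edge $e$ from $v$ to $v'$, choose continuous
semialgebraic functions $\rho_e:N_e\to[0,1]$ and $\ell_e:N_e\to[0,3e]$
as follows. The function $\rho_e$ is $0$ on $D_v$ and $1$ on $D_{v'}$.
The function $\ell_e$ is $0$ on both discs, and equals $3e$ at
distance at least $2R$ from $v$ and $v'$. For $t,t'\in[0,2]$, the
\emph{ramp} of $e$ from $t$ to $t'$ is the graph in $\R^2\times\R$ of
$$
(1-\rho_e)\,t+\rho_e\,t'+\ell_e:N_e\to\R.
$$
Suppose that $p\in N_e\cap N_{e'}$, with $e\neq e'$, lies in no disc
$D_v$. By $(ii)$ and $(iii)$ its distance from every vertex is at
least $2R$. Therefore
\begin{equation}\label{separation}
\text{outside the discs, ramps of distinct edges differ in height by
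at least $1$.}
\end{equation}

We associate the height intervals $[0,1]$, $[1,2]$, $[0,2]$ with the
terms $u_v$, $w_v$, $u_vw_v$. Each link thus has an interval at each
end. To $o_co'_c$ we give the interval $[0,1]$ at both ends, and to
$o_co''_c$ the interval $[1,2]$.

\begin{defn}[Wall]
The \emph{strip} of an edge $e$ is the set of points over $e$ that lie
between two ramps: the one joining the lower ends of its intervals,
and the one joining their upper ends. The \emph{post} of a node $v$ is
$\{v\}\times[0,2]$. The \emph{wall} $W$ is the union of all strips and
posts. The set $W_0\subset W$ consists of the upper and lower boundary
curves of the strips, and of the points of the posts at heights
$0,1,2$.
\end{defn}

The upper boundary curve of the strip of $o_co'_c$ and the lower one
of the strip of $o_co''_c$ will be called \emph{middle curves}.

\subsection{Homeomorphisms from positive solutions}

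Let $d=\dim X\geq3$. We write the points of
$\R^d=\R^2\times\R\times\R^{d-3}$ as $x=(p,t,\xi)$, set $\pi(x)=p$,
and place $W$ in the subspace $\xi=0$. The \emph{displacement} of a
map $h$ at $x$ is $(\sigma,\zeta)=\pi(h(x))-\pi(x)$.

We need two open neighborhoods $U\supset W$ and $V\supset W_0$. A
point $(p,t,\xi)$ is in $U$ if $|\xi|<1$ and one of the following
holds:
\begin{itemize}
\item $\dist(p,e)<1$ for an edge $e$, and $t$ is at distance less than
$1/8$ from the interval cut out over $p$ by the two ramps bounding the
strip of $e$;
\item $\dist(p,v)<1$ for a node $v$, and $t$ is at distance less than
$1/8$ from $[0,2]$.
\end{itemize}
The set $V$ is defined in the same way, with the first interval
replaced by its two end points and $[0,2]$ replaced by $\{0,1,2\}$.

Let $0<\eps<1$. We define an open embedding $h_0:V\to\R^d$. On the
components of $V$ that contain the middle curves, it moves each point
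along its ramp with displacement $(\eps,0)$. On the other components
it is the identity.

\begin{defn}[Test pairs]
A \emph{test pair} is a pair $(x,\pi(x)+(0,\zeta))$, with
$x\in\overline U$, that satisfies one of these conditions:
\begin{enumerate}
\item[(T1)] $\zeta\in\{\zeta_a,0,\zeta_b\}$, with $\zeta=\zeta_c$ if
$\pi(x)\in D_{o'_c}$, and $\zeta=0$ if $\pi(x)\in D_{o''_c}$;
\item[(T2)] the distance of $\pi(x)$ from some vertex lies in
$[R-8,R]$, its distance from an edge whose type omits a letter $c$ is
at most $1$, and $\zeta$ lies in the closed interval between $0$ and
$\zeta_c$.
\end{enumerate}
\end{defn}

The test pairs form a compact set. It depends neither on $\eps$ nor on
any solution.

\begin{lem}[Sliding]\label{Sliding}
If the system has a positive solution, there is a homeomorphism $h$ of
$\R^d$ such that:
\begin{enumerate}
\item[$(i)$] $h$ is the identity outside a bounded set that depends
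only on the drawing;
\item[$(ii)$] $h=h_0$ on $V$;
\item[$(iii)$] at each $x\in U$ the displacement $(\sigma,\zeta)$ has
$0\leq\sigma\leq\eps$, and if $0<\sigma<\eps$ then
$(x,\pi(x)+(0,\zeta))$ is a test pair.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda_c:[0,1]\to\R^2$ be the rectangular loop
$$
(0,0)\longrightarrow(0,\zeta_c)\longrightarrow(\eps,\zeta_c)
\longrightarrow(\eps,0)\longrightarrow(0,0),
$$
parameterized so that it rests at $(\eps,0)$ on $[1/3,2/3]$. We have
$|\lambda_c(\tau)|<7$ for all $\tau$.

At a node $v\neq o_a,o_b$, assign disjoint closed intervals of positive
length to the letters of $u_vw_v$, in increasing order. Those for
$u_v$ are taken in $[1/4,3/4]$ and those for $w_v$ in $[5/4,7/4]$. At
each of $o_c,o'_c,o''_c$ place a single letter $c$, with interval
$[1/2,3/2]$. The two terms of a link become the same word when the
letters not in its type are erased. We pair the remaining letters in
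order. Along a special edge we pair the letters at its two ends.

We now build an open surface $S$. Take a copy of $D_v$ for each letter
placed at $v$. For each pair along an edge $e$ take a copy of $N_e$,
called a \emph{band}, and glue it to the two corresponding discs along
its overlaps with them. By Lemma \ref{Drawing}$(ii)$ and $(iii)$, $S$
is a smooth surface with a local diffeomorphism to $\R^2$. Each
component of $S$ carries one letter, $a$ or $b$.

For $q\in S$ and $\tau\in[0,1]$ we define a point $j(q,\tau)\in\R^3$
over the image of $q$ in $\R^2$. If $q$ is in a disc, its height lies
at the fraction $\tau$ of the interval of the letter. If $q$ is in a
band, it lies on the ramp joining the heights at the fraction $\tau$
of the two paired intervals. The pairings preserve order, so by
\eqref{separation} the map $j$ is injective. It is also continuous,
and open on $S\times(0,1)$.

Choose a smooth compactly supported function $\chi:S\to[0,1]$. We take
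it equal to $1$ within distance $R-1$ of the centre of each disc, and
within distance $9$ of the edge in each band. Choose also a continuous
function $\chi'(\xi)\in[0,1]$ that is $1$ for $|\xi|\leq1$ and $0$ for
$|\xi|\geq2$. Constant vectors of $\R^2$ lift to vector fields on $S$.
Let $\Phi_{\tau,\xi}$ be the time-one map of the field that equals
$\chi'(\xi)\,\chi\,\lambda_c(\tau)$ on the components carrying $c$.
Set
$$
h(j(q,\tau),\xi)=(j(\Phi_{\tau,\xi}(q),\tau),\xi),
$$
and let $h$ be the identity elsewhere. The diffeomorphisms
$\Phi_{\tau,\xi}$ depend continuously on the parameters and have a
common compact support. They are the identity when $\tau\in\{0,1\}$ or
$|\xi|\geq2$. Hence $h$ is a homeomorphism satisfying $(i)$.

The displacement at $x=(j(q,\tau),\xi)$ is $\theta\lambda_c(\tau)$ for
some $\theta\in[0,1]$. Suppose that $|\xi|\leq1$, and that $q$ lies
either in a disc within distance $R-8$ of its centre, or in a band
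within distance $1$ of its edge. Then the trajectory of $q$ stays
where $\chi=1$, so the displacement is exactly $\lambda_c(\tau)$. In
this case we call $x$ \emph{full}.

To prove $(iii)$ we may assume that $x=(j(q,\tau),\xi)\in U$. Suppose
first that $x$ is full and $0<\sigma<\eps$. Then either $\tau<1/3$ and
$\zeta=\zeta_c$, or $\tau>2/3$ and $\zeta=0$. Over $D_{o'_c}$ the
points of $U$ have height below $9/8$, so $\tau<5/8$. Over $D_{o''_c}$
they have height above $7/8$, so $\tau>3/8$. Thus (T1) holds.

Suppose now that $x$ is not full. Then $x$ belongs to $U$ by virtue of
an edge $e$. If $\pi(x)$ were outside the discs, \eqref{separation}
would put $q$ in a band of $e$, and $x$ would be full. So $\pi(x)\in
D_v$ for an end $v$ of $e$, at distance more than $R-8$ from $v$. The
interval of the letter at $q$ comes within $1/8$ of the interval of
$e$. Hence this letter belongs to the term selected by $e$, or $e$ is
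special. If $c$ were in the type of $e$, the point $q$ would again lie
in a band of $e$. So the type omits $c$, and (T2) holds.

Finally, the intervals of the letters keep a distance of at least
$1/4$ from the integers, except that $[1/2,3/2]$ contains $1$. By this
and \eqref{separation}, the only points $(j(q,\tau),\xi)$ in $V$ are
those around the middle curves. They are full and have $3/8<\tau<5/8$,
so $\lambda_c(\tau)=(\eps,0)$. This gives $(ii)$.
\end{proof}

\subsection{Screens}

Let $\Gamma_c\subset\Gamma$ be the union of the nodes and of the edges
whose type contains $c$. The \emph{screen} of $c$ is
$\Gamma_c+(0,z_c)$. Let $L'_c$ be the closed ray from $o'_c+(0,z_c)$
in the inner direction, and $L''_c$ the closed ray from
$o''_c+(0,z_c)$ in the outer direction. We denote by $Y\subset\R^2$
the union of the two screens and the four rays.

Near the vertices and the crossings, the translates of $\Gamma$ that
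occur in (T1) do meet $Y$. We shall halve both our functions at these
places. The next lemma says that this can be done without halving both
at a point of the wall and at the corresponding point of a screen.

\begin{lem}[Heavy Pairs]\label{Screens}
One can compute closed semialgebraic sets $W^*\subset W$ and
$Y^*\subset Y$ with the following properties, where a pair is called
\emph{heavy} if it lies in $(W^*\times Y)\cup(W\times Y^*)$:
\begin{enumerate}
\item[$(i)$] if $x\in W$ and $\pi(x)\in\Gamma_c$, then
$(x,\pi(x)+(0,z_c))$ is heavy;
\item[$(ii)$] if $x\in W$ and $y$ lies on one of the four rays, then
$(x,y)$ is heavy;
\item[$(iii)$] no test pair is heavy.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{Drawing}$(i)$, only finitely many pairs $(p,p')$ of
points of $\Gamma$ have $p'-p\in\{0\}\times Z$. Let $Q$ be the set of
their first members and $Q'$ that of their second members. By Lemma
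\ref{Drawing}$(v)$ these sets are disjoint. Let $O$ be a union of
small open discs about the points of $Q$, with $\overline O\cap
Q'=\emptyset$. Set $W^*=W\setminus\pi^{-1}(O)$. Let $Y^*$ be the union
of the four rays and the two sets $(\Gamma_c\cap\overline O)+(0,z_c)$.
Then $(i)$ and $(ii)$ hold.

For $(iii)$, let $(x,y)\in W\times Y$ be a test pair. Write $p=\pi(x)$
and $y=p+(0,\zeta)$.

Suppose that $y\in L'_c$. Since $|\zeta|\leq6$, the point $p$ lies on
the meridian of $o'_c$, either in the inner direction from $o'_c$ or
within distance $8$ of it. By Lemma \ref{Drawing}$(i)$, $(ii)$ and
$(iv)$, $p=o'_c$. Then $\zeta=\zeta_c$, whereas
$o'_c+(0,\zeta_c)\notin L'_c$. In the same way, $y\in L''_c$ would
give $p=o''_c$ and $\zeta=0$, whereas $o''_c\notin L''_c$. So $y$ lies
on none of the rays.

Hence $y=p'+(0,z_{c'})$ for some letter $c'$ and some
$p'\in\Gamma_{c'}$. Suppose that (T2) holds, for an edge $e$ whose
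type omits $c$. By Lemma \ref{Drawing}$(ii)$ and $(iii)$, no vertex
and no other edge comes within distance $10$ of $p$. So $p$ and $p'$
both lie on $e$, and $c'$ is in the type of $e$. They also lie on one
meridian, so $p=p'$ and $\zeta=z_{c'}$. This is impossible, because
$z_{c'}$ does not lie between $0$ and $\zeta_c$ when $c'\neq c$.

Thus (T1) holds. Then $p\in Q$, and $p'\in Q'$ for every possible
choice of $c'$ and $p'$. Therefore $x\notin W^*$ and $y\notin Y^*$.
\end{proof}

\section{Proof of the Uncomputability Theorem \ref{Main}}

We first define two continuous functions, and estimate their distance
from above and from below. We may assume that $\eta<1/4$.

Identify a $d$-simplex of $X$, by a rational affine map, with a large
simplex in $\R^d$. Its interior is open in $X$, and we take it to
contain $\overline U$ and the closure of the bounded set of Lemma
\ref{Sliding}$(i)$, which we may assume contains $h_0(V)$. Extend
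$\pi=(s,z)$ from this simplex to a PL map $X\to\R^2$.

For a closed set $C$ and $r>0$ put
$\beta_C=\max\{0,1-\dist(\cdot,C)/r\}$. Define
$$
A=\tfrac12(\beta_W+\beta_{W^*})\ \text{ on }\R^d,\qquad
B=\tfrac12(\beta_Y+\beta_{Y^*})\ \text{ on }\R^2.
$$
Both functions take values in $[0,1]$, and
\begin{equation}\label{heavy}
A(x)+B(y)\geq\tfrac32\quad\text{for every heavy pair }(x,y).
\end{equation}
The compact set of test pairs is disjoint from the closed set of heavy
pairs. We can therefore choose $r$ so small that $A$ is supported in
$U$, and that $\beta_{W^*}(x)\beta_Y(y)=\beta_W(x)\beta_{Y^*}(y)=0$
for every test pair. For such a pair, either one of $A(x),B(y)$
vanishes or both are at most $1/2$. Hence
\begin{equation}\label{light}
A(x)+B(y)\leq1\quad\text{for every test pair }(x,y).
\end{equation}

Next choose a small rational $\eps\leq\eta r$, so that $B$ varies by
at most $\eta$ over a distance $\eps$. In the strip of $o_co'_c$, let
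$x_c$ be the point of the lower boundary curve with $s=0$, and $x'_c$
the point of the upper boundary curve with $s=-\eps$. They exist by
Lemma \ref{Drawing}$(iv)$. We call these four points \emph{pins}. We
take $\eps$ so small that the balls of radius $\eps/4$ about the pins
lie in $V$. Note that $h_0$ maps these balls into
$\{|s|\leq\eps/4\}$.

Choose a continuous semialgebraic function $E\geq0$ with compact
support in $V$. We require that $E\geq1$ on $W_0$, that $E=4$ at the
pins, and that $E\leq1$ outside the four balls. Put $E'=E\circ
h_0^{-1}$ on $h_0(V)$. Extend $A$, $E$ and $E'$ by zero to $X$.

Finally, let $\vec\omega(s)$ be the vector
$(\cos(2\pi s/\eps),\sin(2\pi s/\eps))$ divided by its norm. Thus
$\|\vec\omega\|_\infty=1$ and $\vec\omega(s+\eps/2)=-\vec\omega(s)$.
Our functions on $X$ are
$$
\fr=(A+E)\,\vec\omega(s),\qquad \gr=(B\circ\pi+E')\,\vec\omega(s).
$$

\begin{prop}[Upper Bound]\label{Upper}
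If the word system has a positive solution, then
$\delta(\fr,\gr)\leq1+\eta$.
\end{prop}

\begin{proof}
Take $h$ from the Sliding Lemma \ref{Sliding}, and extend it by the
identity to $X$. Since $h$ is bijective and agrees with $h_0$ on $V$,
we have $E'\circ h=E$. Let $(\sigma,\zeta)$ be the displacement at a
point $x$, and set $y=\pi(h(x))$.

If $\sigma\in\{0,\eps\}$, the vector $\vec\omega$ is the same at $x$
and $h(x)$. Then $\|\fr(x)-\gr(h(x))\|_\infty=|A(x)-B(y)|\leq1$.

Otherwise $x\notin V$, so $E(x)=E'(h(x))=0$ and the norm is at most
$A(x)+B(y)$. If $x\notin U$, this equals $B(y)\leq1$. If $x\in U$,
then $(x,y-(\sigma,0))$ is a test pair and $0<\sigma<\eps$. So
$A(x)+B(y)\leq1+\eta$ by \eqref{light}.
\end{proof}

\begin{prop}[Lower Bound]\label{Lower}
If $\delta(\fr,\gr)<\frac32-\eta$, then the word system has a
solution.
\end{prop}

\begin{proof}
Let $h$ have cost less than $\frac32-\eta$, and let
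$\Delta=\pi\circ h-\pi:W\to\R^2$ be its displacement. Let $L$ be the
line $\sigma=\eps/2$, and let $P_c=(\eps/2,z_c)\in L$. If
$\Delta(x)=(\eps/2,\zeta)$, the vectors $\vec\omega$ at $x$ and $h(x)$
are opposite. Hence
$$
\tfrac32-\eta>\|\fr(x)-\gr(h(x))\|_\infty\geq
A(x)+E(x)+B(\pi(x)+(0,\zeta))-\eta.
$$
Since $A+E\geq3/2$ on $W_0$, we get $x\notin W_0$. By \eqref{heavy},
the pair $(x,\pi(x)+(0,\zeta))$ is not heavy. With Lemma
\ref{Screens}, this gives three facts:
\begin{enumerate}
\item[(1)] $\Delta(W_0)$ misses $L$.
\item[(2)] $\Delta$ misses $P_c$ on every post, and on every strip
whose type contains $c$.
\item[(3)] On $\{o'_c\}\times[0,1]$, $\Delta$ misses the ray from
$P_c$ in the inner direction. On $\{o''_c\}\times[1,2]$, it misses the
ray from $P_c$ in the outer direction.
\end{enumerate}

We close up any path whose end points are not on $L$ to a loop based
at the origin. An end point west of $L$ is joined to the origin by a
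segment. An end point east of $L$ is joined by a segment to
$(\eps,0)$, and from there to the origin. Up to homotopy in
$\R^2\setminus\{P_a,P_b\}$, this operation respects concatenation. It
also respects homotopies during which the end points stay off $L$. The
fundamental group of $\R^2\setminus\{P_a,P_b\}$ is free on the classes
of the loops $\lambda_a,\lambda_b$, and we identify it with $F$. Then
$|\cdot|_c$ is the winding number about $P_c$, with the sign chosen so
that it is $1$ on $\lambda_c$.

For a node $v$, let $u_v$ and $w_v$ be the classes of $\Delta$ on
$\{v\}\times[0,1]$ and $\{v\}\times[1,2]$. They are defined by (1) and
(2). The restriction of $\Delta$ to a strip is a homotopy between its
restrictions to the two ends. This homotopy keeps the end points off
$L$, and misses $P_c$ for every $c$ in the type. So the equations of
all links hold.

It remains to show that $|u_{o_c}w_{o_c}|_c=1$. At a pin $x$ we have
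$\|\fr(x)\|_\infty\geq4$, hence $\|\gr(h(x))\|_\infty>2$ and
$E'(h(x))>1$. So $h(x)$ lies in the image under $h_0$ of one of the
four balls, and $|s(h(x))|\leq\eps/4$. Therefore $\Delta(x_c)$ is west
of $L$ and $\Delta(x'_c)$ is east of $L$. By (1), the same holds along
the two boundary curves through these pins.

Thus on $\{o'_c\}\times[0,1]$ the path $\Delta$ goes from west to
east. By (3) it stays in the complement of the inner ray from $P_c$.
This set is simply connected and contains the first three sides of
$\lambda_c$. Hence the closed-up path has winding number $1$, and the
strip of $o_co'_c$ gives $|u_{o_c}|_c=1$. The closed-up path of
$\Delta$ on $\{o''_c\}\times[1,2]$ misses the outer ray from $P_c$.
Its winding number is $0$, and the strip of $o_co''_c$ gives
$|w_{o_c}|_c=0$.
\end{proof}

We can now prove the results stated in Section 1.

\begin{proof}[Proof of Theorem \ref{Main}]
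Apply the construction to the word system of Lemma \ref{Arithmetic}.
The sets and the functions $A,B,E,E'$ can be taken semialgebraic over
$\mathbb Q$. So all choices, including that of $r$, can be made
effectively by Tarski's decision procedure. None of them uses a
solution of the system. The functions $\fr,\gr$ have computable values
and computable moduli of continuity, so we can compute PL functions
within $\eta$ of each. This changes $\delta$ by at most $2\eta$.
Propositions \ref{Upper} and \ref{Lower} give the claim with $3\eta$
in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Threshold}]
If $\dim X\geq3$, apply Theorem \ref{Main} with $\eta=1/8$ and append
$n-2$ zero components. If $\dim X\leq2$, apply Proposition \ref{Two}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Bounds}]
Suppose that $\sup_jD_j\geq\kappa\delta$ for all pairs. Choose $\eta$
with $\kappa(\frac32-\eta)>1+\eta$. Then $P$ has no integer zero if
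and only if $D_j(\fr,\gr)>1+\eta$ for some $j$, where $\fr,\gr$ are
given by Theorem \ref{Main}. Looking simultaneously for such a $j$ and
for a zero of $P$ would decide Hilbert's tenth problem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Disjunction}]
Apply Theorem \ref{Main} to $S^3$ with $\eta=1/16$. For $i=1,2$, each
sign, and each $l\in\frac18\Z$, consider the pair of polyhedra
$\{\pm\varphi_i\geq l+\frac54\}$ and $\{\pm\psi_i\leq l\}$. Only
finitely many pairs have both members non-empty. A homeomorphism of
cost less than $5/4$ makes every pair disjoint. One that makes every
pair disjoint has cost at most $11/8<\frac32-\eta$. So such a
homeomorphism exists if and only if $P$ has an integer zero.
\end{proof}

\renewcommand{\thesection}{A}
\section{Appendix}

Here we treat spaces of dimension at most two. Consider a finite
alphabet with an involution, extended to words by
$\overline{uv}=\bar v\,\bar u$. Diekert, Guti\'errez and Hagenah
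\cite{DiGuHa} proved that one can decide the solvability of a finite
system of equations in this free monoid with involution, with each
unknown restricted to a given regular language.

\begin{prop}\label{Two}
If $\dim X\leq2$, the natural pseudo-distance between PL functions
$X\to\R^n$ is computable for every $n$.
\end{prop}

\begin{proof}
Given $\eta$, choose a subdivision $K$ of $X$ on whose simplices $\fr$
and $\gr$ are linear and vary by at most $\eta$. An \emph{adjustment}
of a homeomorphism is its composition, on both sides, with
homeomorphisms that preserve each simplex of $K$. Any sequence of
adjustments changes the cost by at most $2\eta$.

An edge of a subdivision $K_i$ of $K$ is \emph{regular} if it lies in
exactly two triangles, and \emph{singular} otherwise. Let $G_i$ be the
union of the singular edges and of the stars of the vertices of $K_i$
in its second barycentric subdivision. Truncate the triangles along
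these stars, and glue the resulting \emph{tiles} along the regular
edges only. We obtain a compact surface $S_i$ without closed
components. The regular edges give disjoint arcs that cut it into
discs, and we choose a coorientation for each arc.

Let $h$ be a homeomorphism of $X$. Star $K$ at the points of
$h^{-1}(K^0)$ to get $K_1$, and at those of $h(K^0)$ to get $K_2$.
Then $h$ matches the vertices of $K_1$ and $K_2$. It also matches
their singular edges, since the open singular edges consist of the
non-vertex points that have no neighborhood homeomorphic to $\R^2$. An
adjustment makes $h$ linear on the singular edges. We cut along them
and approximate $h$ by a PL homeomorphism, relative to the boundary
and the vertices \cite{Mo}, changing the cost by at most $\eta$. By
uniqueness of regular neighborhoods \cite{RoSa}, a further adjustment
gives $h(G_1)=G_2$. We can also take the images of the arcs of $S_1$
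to be in general position in $S_2$.

A \emph{frame} consists of two such subdivisions with
$\chi(S_1)=\chi(S_2)$, a homeomorphism $g:G_1\to G_2$ that matches the
stars and is conical on them, and a compatible homeomorphism $\partial
S_1\to\partial S_2$. Coning $h$ over the stars yields a frame. The
number of new vertices is bounded in terms of $K$. Up to adjustments,
$g$ is determined by finitely many combinatorial choices: how the
frontier graphs of the stars are matched, and how their vertices
interleave. So we can compute a finite list of frames that represents
all of them up to adjustments.

Call a frame \emph{$r$-extendable} if
$\|\fr(v)-\gr(g(v))\|_\infty\leq r$ at every vertex $v$ of $K_1$, and
if $S_2$ contains disjoint cooriented proper arcs $\gamma_e$, one for
each regular edge $e$ of $K_1$, such that:
\begin{itemize}
\item the end points of $\gamma_e$, and its coorientations there, are
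those prescribed by the frame;
\item $\gamma_e$ meets only tiles of triangles $T$ with
$\dist(\fr(e),\gr(T))\leq r$, in the max-norm.
\end{itemize}
We have shown that if $\delta<r$, some listed frame is
$(r+3\eta)$-extendable.

Conversely, an $r$-extendable frame gives $\delta\leq r+4\eta$.
Because of the coorientations, the boundary map extends to an
embedding in $S_2$ of a regular neighborhood of the union of $\partial
S_1$ and the arcs. Its complement in $S_1$ consists of discs, say $k$
of them. Its complement in $S_2$ has $k$ boundary circles, Euler
characteristic $k$ and no closed component, so it too consists of $k$
discs. Hence $g$ extends to a homeomorphism $h$ of $X$. The error
$\|\fr-\gr\circ h\|_\infty$ is at most $r+2\eta$ on $G_1$ and on the
arcs. Let $x$ lie in a tile $T_1$, and $h(x)$ in a tile $T_2$. Since
$T_2$ is connected and meets $\partial S_2$, it meets $h(\partial
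T_1)$. So the error at $x$ is at most $r+4\eta$.

It remains to decide $r$-extendability, which we do as in
\cite{ScSeSt}. Triangulate each tile, viewed as a hexagon, by
diagonals. The two ends of $\gamma_e$ lie on different stars, hence on
different boundary edges. By removing innermost returns, we can make
each piece of an arc join two different sides of its triangle, without
entering any new tile. Along an oriented edge, read the letter $e$ or
$\bar e$ at each crossing with $\gamma_e$, according to the
coorientation. Reversing the edge applies the involution to its word.
The words on the three sides of a triangle, in cyclic order, are
$$
U_1\overline{U_2},\qquad U_2\overline{U_3},\qquad U_3\overline{U_1},
$$
where $U_j$ lists the pieces around the $j$th corner. The words on
$\partial S_2$ are prescribed, and the $U_j$ may use only the letters
allowed in their tile. Conversely, a solution of these equations gives
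disjoint labeled cooriented curves. After we discard the closed ones,
the required arcs remain. So $r$-extendability is decidable by
\cite{DiGuHa}.

Testing $r=0,\eta,2\eta,\dots$ determines $\delta$ within $4\eta$.
\end{proof}

\end{document}
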